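\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rd}{\partial}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathrm{sl}_2}
\newcommand{\tp}[1]{{}^{\mathrm{t}}#1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Tyurin parameters and local evolution equations\\
on curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nonlinear Schr\"odinger hierarchy has an analogue on every
compact Riemann surface, with Tyurin parameters as additional
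variables. These parameters are bound by differential equations in
the space variable, so the initial data are not free. The
constraints are removed here in every genus $g\ge1$, by taking the
$k$-th time as the space variable. If $2k\ge 3g-3$, the hierarchy
becomes a system of local evolution equations for $2k$ free
unknowns. If $k\ge 3g-3$, a dense open part of its Grassmannian
phase space is isomorphic to the jet space of a smooth variety, and
the equations are polynomial in the derivatives. Every pointed curve
of positive genus thereby carries an equation of Landau--Lifshitz
type with a $2\times2$ Lax pair. The bound $2k\ge 3g-3$ is shown to
be necessary if the flows are required to have their natural orders.
In particular, the usual choice $k=1$ works in genus one and in no
higher genus.
\end{abstract}

\section{Introduction}

A classical soliton equation is an evolution equation for finitely
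many functions of $x$, which can be prescribed at will at the
initial time. In the Grassmannian picture of Sato \cite{SS} and
Segal and Wilson \cite{SW}, this freedom appears as a system of
coordinates: the unknowns and their $x$-derivatives parametrize the
phase space on which the exponential flows act. The spectral
parameter of the familiar examples lies on a curve of genus zero or
one. In higher genus, a zero-curvature equation with fixed poles is
in general overdetermined \cite{ZM}.

Krichever \cite{Kr}, extending his work with Novikov \cite{KN},
obtained consistent equations on any curve by admitting movable poles
described by Tyurin parameters (see \cite{Sh} for later
developments). Takasaki \cite{Ta} constructed in this way an
elliptic analogue of the nonlinear Schr\"odinger hierarchy. Using
the dressing method of Previato and Wilson \cite{PW}, he proved that
it is mapped to exponential flows on a set of ``dressed vacua'' in
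the Grassmann variety. He pointed out that the construction extends
to higher genus, and left open the problem of putting those systems
in a more explicit form. Ben-Zvi and Frenkel \cite{BF} treat such
flows on an arbitrary curve in terms of moduli of bundles; for the
KdV hierarchies on the Riemann sphere they identify the big cell with
a space of free jets.

In positive genus, the variables of \cite{Kr,Ta} are not free. The
Tyurin parameters obey ordinary differential equations in $x$, which
any initial data must satisfy. Equations without constraints are
known in several other settings. On an elliptic curve there are the
Landau--Lifshitz equation and the field analogue of the
Calogero--Moser system \cite{Kr,LOZ}. The systems of Golubchik and
Sokolov \cite{GS} live on a special family of curves of high genus,
and their Lax matrices grow in size with the genus. The sigma models
of Costello and Yamazaki \cite{CY} (see also \cite{De}) exist in
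higher genus, and are field equations of hyperbolic type. To our
knowledge, a dispersive evolution hierarchy in free unknowns has not
been constructed for an arbitrary curve.

We show that the $2\times2$ hierarchy of \cite{Ta}, on any pointed
curve of genus $g\ge1$, is such a hierarchy once a suitable time
$t_k$ is taken as the space variable. The results are as follows.
\begin{enumerate}
\item If $2k\ge3g-3$, then on a dense open set the hierarchy is
equivalent to local evolution equations for $2k$ free unknowns. The
flow of $t_m$ has order at most $\lceil m/k\rceil$
(Theorem~\ref{th:etale}).
\item If $k\ge3g-3$, this open set is isomorphic to the jet space of
a smooth variety, and the equations are polynomial in the derivatives
(Theorem~\ref{th:iso}). They can be written down by linear algebra.
\item If $2k<3g-3$, there is no system of free unknowns in which the
flows have these orders (Theorem~\ref{th:bound}).
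\end{enumerate}
Thus Takasaki's mapping to the Grassmann variety is strengthened, in
every genus, to an identification of a space of dressed vacua with a
space of arbitrary initial data.

Our strategy is to read the constraints backwards. They express the
velocity of a vector bundle through the polar part of the Lax matrix,
and we solve them for the polar part. This exchange also underlies
the models of \cite{CY}, where the polar part is unrestricted and the
problem is linear. Here its eigenvalues are prescribed, so the
problem is nonlinear, and its solvability depends on a vanishing
theorem for Higgs fields. We derive that theorem from Laumon's
result on very stable bundles \cite{La}. In control theory, free
unknowns of this kind are called flat outputs \cite{FLMR}, and we
borrow from there the filtration of differentials by the number of
derivatives.

Section 2 works out the elliptic case as a model. Section 3 sets up
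the hierarchy in arbitrary genus, and Section 4 proves the vanishing
theorem. Section 5 contains the main results, namely the construction
of the evolution equations. Section 6 shows that the bound on $k$ is
sharp, and Section 7 lists what remains open.

\section{The elliptic case}

This section is an illustration, and the later proofs do not use it.
The elliptic hierarchy of \cite{Ta} has the variables
$u,v,\gamma_1,\gamma_2,\alpha_1,\alpha_2$. With $x=t_1$ and
$\zeta_{12}=\zeta(\gamma_1)-\zeta(\gamma_2)-\zeta(\gamma_1-\gamma_2)$,
they are constrained by
\begin{gather*}
\rd_x\gamma_1=-\rd_x\gamma_2
 =\frac{\alpha_1+\alpha_2}{\alpha_1-\alpha_2},\\
\rd_x\alpha_1=-2\alpha_1\zeta_{12}-v+\alpha_1^2u,\qquad
\rd_x\alpha_2=2\alpha_2\zeta_{12}-v+\alpha_2^2u .
\end{gather*}
We fix the first integral $\gamma_1+\gamma_2$, and disregard the
gauge transformation
$(u,v,\alpha_s)\to(\lambda u,v/\lambda,\alpha_s/\lambda)$. Put
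\[
\gamma=\tfrac12(\gamma_1-\gamma_2),\qquad
\rho=(\alpha_1-\alpha_2)u-2\zeta_{12}.
\]
The constraints then determine the remaining gauge invariants:
\[
\frac{\alpha_1}{\alpha_2}=\frac{\gamma_x+1}{\gamma_x-1},\qquad
\frac{(\alpha_1-\alpha_2)v}{\alpha_1\alpha_2}
 =2\zeta_{12}-\rho-\frac{2\gamma_{xx}}{\gamma_x^2-1}.
\]
No condition on $\gamma$ and $\rho$ is left. A calculation with the
addition formulas for $\zeta$ and $\wp$, which we omit, turns the
flow of $t=t_2$ into
\begin{align*}
\gamma_t&=-\tfrac12\gamma_{xx}-\tfrac12(\gamma_x^2-1)\rho,\\
\rho_t&=\tfrac12\rho_{xx}-\tfrac12(\gamma_x\rho^2)_x
 +6\wp(2\gamma)\gamma_{xx}+(6\gamma_x^2+2)\wp'(2\gamma).
\end{align*}
This is a form of the two-body Calogero--Moser field equation of
\cite{Kr,LOZ}.

In genus $g\ge2$, the $t_1$-equations govern $3g-3$ moduli of a
bundle, but contain only the two arbitrary functions $u,v$. The
$t_k$-equations contain $2k$ arbitrary functions. This suggests the
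condition $2k\ge3g-3$.

\section{The hierarchy in arbitrary genus}

The material of this section is essentially known
\cite{Kr,Ta,BF,BL}. We arrange it in the form needed later.

\subsection{Dressed vacua}

Let $\Gamma$ be a compact Riemann surface of genus $g\ge1$ with
canonical bundle $\omega$. Let $P_0$ be any point, and $z$ any local
coordinate at $P_0$. Put
\[
n=3g-3,\qquad K=\CC((z)),\qquad \OO=\CC[[z]],
\]
and let $R\subset K$ be the ring of meromorphic functions on $\Gamma$
that are holomorphic outside $P_0$. Series in $z$ are formal
throughout. We write $J=\diag(1,-1)$, $\sigma_+=E_{12}$ and
$\sigma_-=E_{21}$.

A {\it lattice} is a finitely generated $R$-module $W\subset K^2$ of
row vectors such that $W\otimes_RK=K^2$. Equivalently, $W$ is the
module of sections over $\Gamma\setminus\{P_0\}$ of a rank two bundle
$\EE$ with a formal trivialization at $P_0$. The determinants of
pairs of elements of $W$ span a module $\det W\subset K$.

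The Tyurin parameters are $2g$ distinct points $\gamma_s\ne P_0$ and
$2g$ nonzero column vectors $\alpha_s$, taken up to scale. The
{\it vacuum} $W_0(\gamma,\alpha)$ consists of the meromorphic row
vectors whose poles outside $P_0$ are simple, lie at the $\gamma_s$,
and have residues proportional to $\tp{\alpha_s}$. We assume that
$K^2=W_0(\gamma,\alpha)\oplus z\OO^2$, which holds generically. A
{\it dressed vacuum} is a lattice
\[
W=W_0(\gamma,\alpha)\phi,\qquad \phi\in\mathrm{GL}_2(\OO).
\]

Conversely, let $W$ be a lattice with $K^2=W\oplus z\OO^2$. There is
a unique matrix $\phi=I+O(z)$ with rows in $W$, and $W\phi^{-1}$
contains $R^2$ with codimension $2g$. It is a vacuum when the
quotient is supported at $2g$ distinct points. Hence being a dressed
vacuum is an open condition on a lattice. Moreover, $W$ determines
$(\gamma,\alpha,\phi)$ up to the order of the poles and the gauge
transformations
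\begin{equation}\label{eq:gauge}
(\tp{\alpha_s},\phi)\to(\tp{\alpha_s}C,\;C^{-1}\phi),\qquad
C\in\mathrm{GL}_2(\CC).
\end{equation}

We fix a module $\DD$ that occurs as the determinant of a dressed
vacuum. Let $\MM$ be the space of dressed vacua with $\det W=\DD$ and
with ordered poles. On $\MM$ the linear equivalence class of
$\sum\gamma_s$ is constant, and $\gamma$ determines $\det\phi$ up to
a constant factor. Functions on $\MM$ are always understood to depend
on finitely many Taylor coefficients of $\phi$.

\subsection{Vector fields and differentials}

An element $X$ of $\fsl(K)$ defines a vector field $D_X$ on $\MM$ by
$W\to W(1+\varepsilon X)$, and $[D_X,D_{X'}]=D_{[X,X']}$. A first
order deformation of $W$ is an $R$-linear map $W\to K^2/W$. Since $W$
is projective, this map is given by a matrix, which can be taken
trace-free if $\det W$ is preserved. Therefore
\[
T_W\MM=\fsl(K)/\fg_W,\qquad
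\fg_W=\{X\in\fsl(K)\mid WX\subset W\}.
\]
The exponential flows $W\exp(-\sum t_mJz^{-m})$ are generated by the
commuting vector fields
\[
\rd_m=-D_{Jz^{-m}},\qquad m\ge1 .
\]

We identify the differential of a function $f$ with the matrix
$\Phi=(\Phi^0J+\Phi^+\sigma_++\Phi^-\sigma_-)\,dz$ of Laurent series
defined by $D_Xf=\Res\Tr(\Phi X)$. The commutation relations of the
$D_X$ show that $d(\rd_mf)=\nabla_m\Phi$, where
$\nabla_m\Phi=\rd_m\Phi-[Jz^{-m},\Phi]$. In components,
\begin{equation}\label{eq:nabla}
(\nabla_m\Phi)^0=\rd_m\Phi^0,\qquad
(\nabla_m\Phi)^\pm=(\rd_m\mp2z^{-m})\Phi^\pm .
\end{equation}

For arbitrary integers $a,b$ and any lattice $W$, put
\[
\fp_{a,b}=\OO J+z^a\OO\sigma_-+z^b\OO\sigma_+ ,
\]
and let $\Omega_{a,b}=\Omega_{a,b}(W)$ be the annihilator of
$\fg_W+\fp_{a,b}$. It consists of the $\Phi$ that annihilate $\fg_W$
and satisfy
\[
\Phi^0=O(1),\qquad \Phi^+=O(z^{-a}),\qquad \Phi^-=O(z^{-b}).
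\]
By Serre duality, $\Omega_{0,0}$ is the space
$H^0(\Gamma,\mathrm{sl}(\EE)\otimes\omega)$ of Higgs fields. The
Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
\dim\Omega_{a,b}-\dim(\fg_W\cap\fp_{a,b})=n+a+b .
\end{equation}

\subsection{Lax equations}

Put $U=\phi J\phi^{-1}$ and
$A_m=Uz^{-m}+\rd_m\phi\cdot\phi^{-1}$. Let $z_s$ be a local
coordinate near $\gamma_s$.

\begin{lemma}
The matrix $A_m$ is meromorphic on $\Gamma$, with poles only at $P_0$
and the $\gamma_s$. Near $\gamma_s$ it has the form
$\beta_{m,s}\tp{\alpha_s}/(z_s-z_s(\gamma_s))+A_{m,s}+\cdots$, and
\begin{gather}
\rd_mz_s(\gamma_s)=-\tp{\alpha_s}\beta_{m,s},\qquad
\rd_m\tp{\alpha_s}+\tp{\alpha_s}A_{m,s}\in\CC\,\tp{\alpha_s},
\label{eq:tyurin}\\
\rd_mU=[A_m,U],\qquad [\rd_l-A_l,\;\rd_m-A_m]=0 .
\label{eq:lax}
\end{gather}
\end{lemma}

\begin{proof}
Along the flow, $W$ is stable under $w\mapsto\rd_mw+wJz^{-m}$. Hence
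$W_0=W\phi^{-1}$ is stable under $w\mapsto\rd_mw+wA_m$. Taking $w$
constant, we see that the rows of $A_m$ lie in $W_0$. Now take $w$
with a pole at $\gamma_s$. The absence of a double pole and the
direction of the residue give the two parts of (\ref{eq:tyurin}).
Equations (\ref{eq:lax}) follow from
$\rd_m\phi=A_m\phi-\phi Jz^{-m}$.
\end{proof}

In the gauge $\phi(0)=I$ we have $A_m=Uz^{-m}+O(z)$, and these are
the equations of \cite{Ta}. In another gauge a matrix independent of
$z$ is added to $A_m$. In either case $A_m$ is determined by
$(\gamma,\alpha,U)$, so that (\ref{eq:tyurin}) and the first equation
of (\ref{eq:lax}) form a closed system. Its phase space, modulo
(\ref{eq:gauge}), is
\[
\XX=\MM/\{\diag(\lambda,\lambda^{-1})\mid\lambda\in\OO^\times\},
\]
and its solutions are the trajectories of the $\rd_m$ on $\XX$. We
call this system {\it the hierarchy}.

\subsection{Coordinates}

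On an open set we can write
\begin{equation}\label{eq:eta-c}
\phi=(1+\eta\sigma_+)(1+c\sigma_-)\Lambda,\qquad
\eta=\sum_{j\ge0}\eta_jz^j,\quad c=\sum_{j\ge0}c_jz^j,
\end{equation}
with $\Lambda$ diagonal. Then
\begin{equation}\label{eq:U}
U=J-2\eta\sigma_++2c\,(\sigma_-+\eta J-\eta^2\sigma_+).
\end{equation}
If $g\ge2$, we fix the gauge by prescribing three distinct directions
for $\alpha_1,\alpha_2,\alpha_3$. If $g=1$, we prescribe generic
values of $\alpha_1,\alpha_2$ and $\eta_0$. From now on $\MM$ and
$\XX$ denote the open parts where this normalization and
(\ref{eq:eta-c}) are possible. Thus $(\gamma,\alpha,\eta,c)$ are
coordinates on $\XX$.

Let $0\le a\le b$, with $b\ge1$ if $g=1$. We define $Y_{a,b}$ to be
the variety of the normalized data
\[
(\gamma,\ \alpha,\ \eta\bmod z^b,\ c\bmod z^a).
\]
Let $\mathcal{P}_{a,b}$ be the group of $G\in\mathrm{SL}_2(\OO)$ with
$G_{12}=O(z^b)$ and $G_{21}=O(z^a)$.

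\begin{lemma}\label{lem:Y}
$Y_{a,b}$ is smooth of dimension $n+a+b$, and its cotangent space at
the image of $W$ is $\Omega_{a,b}(W)$. The fibres of
$\MM\to Y_{a,b}$ are connected. If $b\ge1$, they are the orbits of
$\mathcal{P}_{a,b}$.
\end{lemma}

\begin{proof}
The Abel map is submersive in degree $2g$, so the $\gamma_s$
contribute $g$ parameters. The $\alpha_s$ contribute $2g$, the series
contribute $a+b$, and the normalization removes $3$. Two points of a
fibre have the same vacuum, and differ by
$G=\phi^{-1}\tilde\phi\in\mathrm{SL}_2(\OO)$. Up to diagonal factors,
the off-diagonal entries of $G$ are
\begin{equation}\label{eq:offdiag}
G_{12}=\tilde\eta-\eta,\qquad
G_{21}=\tilde c-c-c\tilde c\,(\tilde\eta-\eta).
\end{equation}
As $a\le b$, the conditions $\tilde\eta\equiv\eta\bmod z^b$ and
$\tilde c\equiv c\bmod z^a$ mean that $G\in\mathcal{P}_{a,b}$. This
describes the fibres; for $a=b=0$ they are open subsets of orbits of
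$\mathrm{SL}_2(\OO)$. The same formulas for first order variations
show that the kernel of $T_W\MM\to TY_{a,b}$ is the image of
$\fp_{a,b}$.
\end{proof}

Comparison with (\ref{eq:RR}) shows that $\fg_W\cap\fp_{0,1}=0$ on
$\MM$. Hence
\begin{equation}\label{eq:dim}
\dim\Omega_{a,b}=n+a+b\qquad\text{for all } a\ge0,\ b\ge1 .
\end{equation}

\section{A vanishing theorem}

If $p+q=n$, then by (\ref{eq:RR}) the conditions $\Omega_{-p,-q}=0$
and $\fg_W\cap\fp_{-p,-q}=0$ are equivalent. We prove that they hold
generically, with no assumption on $\Gamma$ or $P_0$. The case
$(p,q)=(n,0)$ is treated first.

\subsection{A quadratic congruence}

For a trace-free matrix $\Phi$, the $(1,2)$ entry of
$(1-\eta\sigma_+)\Phi(1+\eta\sigma_+)$ is
\[
Q_\Phi(\eta)=\Phi^++2\Phi^0\eta-\Phi^-\eta^2 .
\]

\begin{lemma}\label{lem:congruence}
Let $\Phi\in\fsl(\OO)$, and suppose that $\det\Phi$ vanishes to the
finite order $d$ at $z=0$. For every $N\ge1$, the solutions
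$\eta\in\OO/z^N\OO$ of $Q_\Phi(\eta)\equiv0\bmod z^N$ form a set of
dimension at most $d/2$.
\end{lemma}

\begin{proof}
Let $s$ be the order of vanishing of $\Phi$, so that $2s\le d$. If
$s\ge N$, there is nothing to prove. Otherwise, division by $z^s$
lowers $N$ by $s$ and $d$ by $2s$, and leaves the last $s$
coefficients of $\eta$ free. So we may assume $\Phi(0)\ne0$.

If $\Phi^-(0)=0$, then $Q_\Phi$ reduces modulo $z$ to a nonzero
polynomial of degree at most one. By Hensel's lemma there is at most
one solution.

If $\Phi^-(0)\ne0$, the substitution $\theta=\Phi^-\eta-\Phi^0$ turns
the congruence into $\theta^2\equiv-\det\Phi\bmod z^N$. When $d<N$,
a solution has order $d/2$ and is determined up to sign modulo
$z^{N-d/2}$. When $d\ge N$, the solutions are the multiples of
$z^{\lceil N/2\rceil}$, and they depend on
$\lfloor N/2\rfloor\le d/2$ parameters.
\end{proof}

\subsection{Choice of a bundle}

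\begin{lemma}\label{lem:bundle}
Let $\mathcal{L}$ be a line bundle on $\Gamma$, of odd degree if
$g=1$. There is a rank two bundle $\EE$ with determinant
$\mathcal{L}$, and a formal trivialization at $P_0$, whose lattice
satisfies $\Omega_{-n,0}=0$.
\end{lemma}

\begin{proof}
If $g=1$, then $n=0$ and $\omega$ is trivial. A stable bundle with
determinant $\mathcal{L}$ exists \cite{At}, and it has no nonzero
trace-free endomorphism. This settles the case.

Let $g\ge2$. By a theorem of Laumon \cite{La}, there are in every
degree {\it very stable} bundles, that is, bundles with no nonzero
nilpotent Higgs field. After tensoring with a line bundle we obtain
such an $\EE$ with determinant $\mathcal{L}$. Choose a
trivialization, let $W$ be the lattice, and put $H=\Omega_{0,0}(W)$.
The space $\Omega_{-n,0}$ of the lattice $W(1+\eta\sigma_+)$ is
isomorphic to
\begin{equation}\label{eq:kernel}
\{\Phi\in H\mid Q_\Phi(\eta)\equiv0\bmod z^n\}.
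\end{equation}
We have to find $\eta$ for which this space is zero.

The map $\det:H\to H^0(\Gamma,\omega^2)$ is homogeneous and vanishes
only at the origin, so it is finite. Let $H_d$ be the set of
$\Phi\in H$ for which $\det\Phi$ has order exactly $d$ at $P_0$. The
sets $H_0,\ldots,H_{4g-4}$ cover $H\setminus\{0\}$. If $H_d$ is not
empty, then
\[
\dim H_d\le h^0(\omega^2(-dP_0))\le n-d/2 .
\]
Indeed, the middle term is $n-d$ if $\omega^2(-dP_0)$ is nonspecial.
Otherwise it is at most $2g-1-d/2$ by Clifford's theorem, and
$2g-1\le n$.

By Lemma \ref{lem:congruence}, the pairs $(\Phi,\eta\bmod z^n)$ with
$\Phi\ne0$ and $Q_\Phi(\eta)\equiv0$ therefore form a set of
dimension at most $n$. This set is invariant under rescaling of
$\Phi$. Its projection to the $n$-dimensional space $\OO/z^n\OO$ thus
has dimension at most $n-1$, and any $\eta$ outside the projection
will do.
\end{proof}

\subsection{Density}

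\begin{lemma}\label{lem:dense}
Let $p+q=n$, with $q$ odd if $g=1$. The dressed vacua with
$\Omega_{-p,-q}=0$ form a dense Zariski open subset of $\MM$.
\end{lemma}

\begin{proof}
The condition is the vanishing of the cohomology of a bundle, namely
of $\mathrm{sl}(\EE)$ modified at $P_0$ according to $\fp_{-p,-q}$.
It is therefore open in algebraic families of lattices.

Put $Z=\diag(z^{-q},1)$. Since $Z^{-1}\fp_{-p,-q}Z=\fp_{-n,0}$, a
lattice $W$ satisfies the condition if and only if
$\Omega_{-n,0}(WZ)=0$. The module $z^{-q}\DD$ corresponds to a line
bundle of degree $2g-q$, to which Lemma \ref{lem:bundle} applies. A
diagonal change of trivialization does not affect the condition, and
can be used to make the determinant equal to $z^{-q}\DD$. We obtain
a lattice $W_2$ with $\det W_2=\DD$ and $\Omega_{-p,-q}(W_2)=0$.

Let $W_1\in\MM$ be arbitrary. Projective modules of rank two over
the Dedekind domain $R$ are classified by their determinants, and the
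units of $R$ are constants. Hence $W_2=W_1G$ for some
$G\in\mathrm{SL}_2(K)$. Write $G$ as a product of matrices
$1+f_j\sigma_\pm$ with $f_j\in K$, and let $G(s)$ be the product with
each $f_j$ replaced by $sf_j$. The lattice $W_1G(s)$ lies in $\MM$
for $s=0$ and satisfies the condition for $s=1$. Both properties are
open, so both hold for all but finitely many $s\in\CC$. Thus $W_1$
lies in the closure of our subset.
\end{proof}

\section{Construction of evolution equations}

\subsection{Mapping to the jet space}

Fix $k\ge1$ with $2k\ge n$, and write $x=t_k$. Choose integers
\[
0\le a\le b,\qquad a+b=2k-n,
\]
taking $(a,b)=(k-1,k+1)$ if $g=1$. We abbreviate
\[
\fp_i=\fp_{a+ik,b+ik},\qquad \Omega_i=\Omega_{a+ik,b+ik},\qquad
Y_i=Y_{a+ik,b+ik}\quad(i\ge0),
\]
where $\fp_i$ and $\Omega_i$ are also defined for $i<0$. The variety
$Y=Y_0$ has dimension $2k$. Its local coordinates
$y=(y_1,\ldots,y_{2k})$ will be the unknowns.

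We call $W$ {\it nondegenerate} if $\Omega_{-1}(W)=0$, or
equivalently if $\fg_W\cap\fp_{-1}=0$. By Lemma \ref{lem:dense} with
$(p,q)=(k-a,k-b)$, the nondegenerate points form a dense open subset
$\XX^\circ$ of $\XX$.

For $\Phi\in\Omega_i$, let $\pi_i(\Phi)\in\CC^{2k}$ consist of the
$k$ coefficients of $\Phi^+$ starting from $z^{-a-ik}$, followed by
the $k$ coefficients of $\Phi^-$ starting from $z^{-b-ik}$. The
kernel of $\pi_i$ is $\Omega_{i-1}$. If $df\in\Omega_i$ at all
points, then (\ref{eq:nabla}) gives
\begin{equation}\label{eq:symbol}
d(\rd_mf)\in\Omega_{i+\lceil m/k\rceil},\qquad
\pi_{i+l}\bigl(d(\rd_{lk}f)\bigr)=S\,\pi_i(df)\quad(l\ge1),
\end{equation}
where $S=\diag(-2I_k,2I_k)$.

By Lemma \ref{lem:Y} and (\ref{eq:symbol}), $\rd_m$ sends functions
on $Y_i$ to functions on $Y_{i+\lceil m/k\rceil}$. In particular,
$(y,\rd_xy,\ldots,\rd_x^iy)$ defines a morphism
\[
j_i:Y_i\to J^iY
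\]
to the space of $i$-jets of curves in $Y$. Both varieties have
dimension $2k(i+1)$, and $J^1Y$ is the tangent bundle $TY$.

\begin{lemma}\label{lem:etale}
If $W$ is nondegenerate, every $j_i$ is \'etale at the image of $W$.
Conversely, if $j_1$ is \'etale there, $W$ is nondegenerate.
\end{lemma}

\begin{proof}
The $dy_j$ are a basis of $\Omega_0$, and nondegeneracy means that
$\pi_0:\Omega_0\to\CC^{2k}$ is bijective. By (\ref{eq:symbol}),
$\pi_l(d\rd_x^ly_j)=S^l\pi_0(dy_j)$, while $\pi_l$ kills the
differentials of the lower derivatives. So if $\pi_0$ is bijective,
all the $d\rd_x^ly_j$ are linearly independent.

Conversely, if $dy$ and $d\rd_xy$ span $\Omega_1$, then
$S\pi_0(\Omega_0)=\pi_1(\Omega_1)\cong\Omega_1/\Omega_0$, which has
dimension $2k$.
\end{proof}

Thus $\XX^\circ$ is the inverse image of an open subset $Y_1^\circ$
of $Y_1$.

\subsection{Linearity along the fibres}

The matrix $U$ is a nonlinear function of $\phi$. The next lemma
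shows that the nonlinear terms drop out as soon as enough Taylor
coefficients are kept fixed.

\begin{lemma}\label{lem:affine}
Let $i\ge2$, or let $i=1$ and $k\ge n$. If $W$ is nondegenerate, then
$j_i$ maps the fibre of $Y_i\to Y_{i-1}$ through $W$ isomorphically
onto the corresponding fibre of $J^iY\to J^{i-1}Y$.
\end{lemma}

\begin{proof}
Put $a'=a+(i-1)k$ and $b'=b+(i-1)k$. In both cases $a'+b'\ge k$, and
hence $b'\ge1$. By Lemma \ref{lem:Y}, the fibre consists of the
images of the points $WG$, where
\[
G=(1+\mu\sigma_+)(1+\nu\sigma_-),\qquad
\mu\in z^{b'}\OO,\quad \nu\in z^{a'}\OO .
\]
By (\ref{eq:offdiag}), applied to $\mu,\nu$ in place of $\eta,c$, the
classes $\mu\bmod z^{b'+k}$ and $\nu\bmod z^{a'+k}$ are coordinates
on the fibre.

Right multiplication by $G$ does not change the image in $Y_{i-1}$.
Therefore the vector $\rd_x$ at $WG$ projects to the class of
$-z^{-k}GJG^{-1}$ in the tangent space
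$\fsl(K)/(\fg_W+\fp_{i-1})$ of $Y_{i-1}$. We have
\[
GJG^{-1}=J-2\mu\sigma_++2\nu\sigma_-+2\mu\nu J-2\mu^2\nu\sigma_+ .
\]
Since $z^{-k}\mu\nu\in\OO$, the last two terms contribute only
elements of $\fp_{i-1}$. The projected velocity is thus the class of
\begin{equation}\label{eq:velocity}
-z^{-k}J+2z^{-k}(\mu\sigma_+-\nu\sigma_-).
\end{equation}
This is an affine function of the coordinates. Its linear part is the
natural map from $\fp_{i-2}/\fp_{i-1}$ to the tangent space, which is
injective because
$\fg_W\cap\fp_{i-2}\subset\fg_W\cap\fp_{-1}=0$.

On the fibre, $j_i$ is obtained by applying the differential of
$j_{i-1}$ to (\ref{eq:velocity}). That differential is invertible by
Lemma \ref{lem:etale}. We get an injective affine map between affine
spaces of dimension $2k$, which is an isomorphism.
\end{proof}

We can now describe the hierarchy in terms of $y$.

\begin{theorem}\label{th:etale}
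Let $2k\ge3g-3$ and $x=t_k$. The map $j_1:Y_1^\circ\to TY$ is
\'etale, and the $x$-derivatives of $y$ define an isomorphism
\[
\XX^\circ\cong Y_1^\circ\times_{TY}J^\infty Y
\]
that carries $\rd_k$ to the total derivative. On $\XX^\circ$ the
hierarchy is equivalent to commuting evolution equations
\begin{equation}\label{eq:evolution}
\rd_my=F_m\bigl(y,\rd_xy,\ldots,\rd_x^{\lceil m/k\rceil}y\bigr),
\qquad m\ge1,
\end{equation}
for $2k$ unknowns that are subject to no differential constraint. The
$F_m$ are algebraic in $y$ and $y_x$, and polynomial in the higher
derivatives.
\end{theorem}

\begin{proof}
Let $Y_i^\circ$ be the inverse image of $Y_1^\circ$ in $Y_i$. The map
$Y_i^\circ\to Y_1^\circ\times_{TY}J^iY$ is \'etale by Lemma
\ref{lem:etale}. It is bijective by Lemma \ref{lem:affine} and
induction on $i$. Hence it is an isomorphism, and we pass to the
limit in $i$.

The function $\rd_my$ is regular on $Y_{\lceil m/k\rceil}$, which
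gives (\ref{eq:evolution}) and the form of $F_m$. Since $\rd_m$
commutes with $\rd_x$, it acts on $\rd_x^iy$ by the $i$-th total
derivative of $F_m$. So the trajectories of the $\rd_m$ are exactly
the jets of the solutions of (\ref{eq:evolution}).
\end{proof}

In the range $k\ge n$ no algebraic function has to be inverted.

\begin{theorem}\label{th:iso}
Let $k\ge3g-3$ and $x=t_k$. There is a dense open subset $Y^\circ$ of
$Y$ such that
\[
\XX^\circ\cong J^\infty Y^\circ .
\]
The $F_m$ are polynomials in the derivatives of $y$, with
coefficients regular on $Y^\circ$. The flow of $t=t_{2k}$ is
\begin{equation}\label{eq:LL}
y_t=\tfrac12\Theta(y)\,y_{xx}+B(y,y_x),
\end{equation}
where $\Theta$ is an involution of the tangent bundle of $Y^\circ$
whose two eigenspaces have dimension $k$. Equation (\ref{eq:LL}) has
the $2\times2$ zero-curvature representation
$[\rd_x-A_k,\;\rd_t-A_{2k}]=0$ on $\Gamma$.
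\end{theorem}

\begin{proof}
Lemma \ref{lem:affine} now applies to $i=1$ as well. It shows that
$j_1$ is \'etale along the whole fibre of $Y_1\to Y$ through a
nondegenerate point. By Lemma \ref{lem:etale}, $Y_1^\circ$ is then
the inverse image of an open set $Y^\circ$. The map
$Y_1^\circ\to TY^\circ$ is \'etale and bijective, hence an
isomorphism. The first two assertions follow from Theorem
\ref{th:etale}.

At a nondegenerate point the tangent space of $Y$ is
$\fp_{-1}/\fp_0$. Let $\Theta$ be $+1$ on its $\sigma_+$ part and
$-1$ on its $\sigma_-$ part. Because $a+b\ge k$, conjugation by
$\mathcal{P}_{a,b}$ preserves each part modulo $\fp_0$. So $\Theta$
depends on $y$ only. By (\ref{eq:symbol}),
\[
\pi_2(dy_t)=S\pi_0(dy),\qquad \pi_2(dy_{xx})=4\pi_0(dy),
\]
and $S/2$ is the transpose of $\Theta$. Hence the differential of
$y_t-\frac12\Theta y_{xx}$ lies in $\Omega_1$, and this difference is
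a function on $Y_1^\circ\cong TY^\circ$. The last assertion is
(\ref{eq:lax}).
\end{proof}

Consequently, any smooth function $y(x)$ with values in $Y^\circ$
determines Tyurin parameters and Lax matrices for which the
$x$-equations (\ref{eq:tyurin}) hold identically. Section 2 is the
case $g=k=1$, $(a,b)=(0,2)$. In genus two we obtain algebraic
equations for four unknowns with $k=2$, and polynomial equations for
six unknowns with $k=3$.

\subsection{Explicit form}

Let $g\ge2$, $k\ge n$ and $(a,b)=(k-n,k)$. The unknowns are
\[
\gamma,\ \alpha,\qquad \eta_0,\ldots,\eta_{k-1},\qquad
c_0,\ldots,c_{k-n-1}.
\]
We show how to find the other variables.

The Higgs fields of the vacuum $W_0(\gamma,\alpha)$ are the
trace-free matrices $\Psi$ of meromorphic differentials that are
holomorphic outside the $\gamma_s$ and satisfy
\begin{gather*}
\Psi=\Bigl(\frac{\beta_s\tp{\alpha_s}}{z_s-z_s(\gamma_s)}
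 +\Psi_s+\cdots\Bigr)dz_s,\\
\tp{\alpha_s}\beta_s=0,\qquad
\tp{\alpha_s}\Psi_s=\kappa_s\tp{\alpha_s}
\end{gather*}
for some vectors $\beta_s$ and scalars $\kappa_s$ \cite{Kr}. These
linear conditions have $n$ independent solutions
$\Psi_1,\ldots,\Psi_n$. By (\ref{eq:tyurin}), the residue of
$\Tr(\Psi A_k)$ at $\gamma_s$ is
$-\kappa_s\rd_xz_s(\gamma_s)-\rd_x\tp{\alpha_s}\cdot\beta_s$. At
$P_0$ we use $A_k=Uz^{-k}+O(1)$ and (\ref{eq:U}). The residue theorem
gives
\begin{equation}\label{eq:explicit}
2\Res_{z=0}\bigl(\Psi^0-\eta\Psi^-+c\,Q_\Psi(\eta)\bigr)\frac{dz}{z^k}
=\sum_{s=1}^{2g}\bigl(\kappa_s\rd_xz_s(\gamma_s)
 +\rd_x\tp{\alpha_s}\cdot\beta_s\bigr).
\end{equation}
For $\Psi=\Psi_1,\ldots,\Psi_n$, this is a linear system for the $n$
missing coefficients $c_{k-n},\ldots,c_{k-1}$. Up to a constant
factor, its determinant is
\[
\Delta=\det\bigl(\text{coefficient of }z^{j-1}\text{ in }
Q_{\Psi_i}(\eta)\bigr)_{i,j=1}^{n},
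\]
and (\ref{eq:kernel}) shows that $Y^\circ=\{\Delta\ne0\}$.

The equations are therefore obtained in three steps.
\begin{enumerate}
\item Solve (\ref{eq:explicit}) by Cramer's rule. This gives
$U\bmod z^k$, and hence $A_k$, in terms of $y$ and $y_x$.
\item Compute the further coefficients of $U$ recursively from
$\rd_xU=[A_k,U]$ and $U^2=I$, as in \cite{Ta}. They determine the
$A_m$.
\item Read off $\rd_my$ from (\ref{eq:tyurin}) and $\rd_mU=[A_m,U]$.
\end{enumerate}

\section{Sharpness of the bound}

We now let $k\ge1$ be arbitrary, and ask whether other unknowns could
do better. Consider a connected open subset of $\XX$ that is the
inverse image of an open subset, in the usual topology, of some
$Y_{a,b}$. Let $y_1,\ldots,y_N$ be holomorphic functions on it, each
depending on finitely many coordinates. They need not be algebraic.

We call the $y_j$ {\it free unknowns} for $x=t_k$ if the
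differentials $d\rd_x^iy_j$, $i\ge0$, form a basis of the cotangent
space of $\XX$ at every point. We say that they have {\it natural
orders} if $\rd_my$ is locally a function of $y,y_x$ for $m<k$, and
$\rd_{2k}y$ is locally a function of $y,y_x,y_{xx}$. For $k=1$, this
only asks that the $t_2$-flow be of second order. The unknowns of
Theorem \ref{th:etale} have both properties.

The proof below separates the two branches of the dispersion
relation, a familiar step in the symmetry approach to classification
\cite{MSY}.

\begin{lemma}\label{lem:unique}
Let $y_1,\ldots,y_N$ be free unknowns of natural orders. Then
$N=2k$, and there are integers $a,b$ with $a+b=2k-n$ such that the
$dy_j$ lie in $\Omega_{a,b}$ everywhere and span it at a generic
point.
\end{lemma}

\begin{proof}
The components $(dy_j)^+$ cannot all vanish identically. Otherwise,
by (\ref{eq:nabla}), $\Phi^+$ would vanish for every covector $\Phi$,
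contrary to (\ref{eq:dim}). The same holds for the $(dy_j)^-$. So
there are least integers $a,b$, possibly negative, such that all the
$dy_j$ lie in $\Omega_{a,b}$ everywhere. At a generic point $W$, the
coefficient of $z^{-a}$ in $(df_+)^+$ and the coefficient of $z^{-b}$
in $(df_-)^-$ are nonzero, for suitable $f_+$ and $f_-$ among the
$y_j$.

Define $\Omega_i$ and $\pi_i$ from $a,b$ as in Section 5.1; then
(\ref{eq:symbol}) still holds. Let $V_i$ be the span at $W$ of the
$d\rd_x^ly_j$ with $l\le i$. We have $V_i\subset\Omega_i$. For large
$i$, (\ref{eq:dim}) gives
\begin{equation}\label{eq:count}
N(i+1)=\dim V_i\le\dim\Omega_i=n+a+b+2ki ,
\end{equation}
so that $N\le2k$.

Put $L_\pm=\rd_{2k}\mp\frac12\rd_x^2$. By (\ref{eq:nabla}), $L_\pm$
acts on the component $\Phi^\pm$ with leading term $\mp4z^{-2k}$, and
raises the pole order of $\Phi^\mp$ by at most $k$. Consider the $2k$
functions
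\[
\rd_mL_+f_+,\qquad \rd_mL_-f_-,\qquad 1\le m\le k .
\]
Their differentials lie in $V_3$, because the orders are natural. In
$d(\rd_mL_+f_+)$, the $+$ component has pole order exactly $a+2k+m$,
and the $-$ component has pole order at most $b+2k$. The symmetric
statement holds for $d(\rd_mL_-f_-)$. Hence the images of these
differentials under $\pi_3$ form a basis of $\CC^{2k}$.

Since $\pi_3(V_3)=S^3\pi_0(V_0)$, it follows that $N=2k$ and that
$\pi_0$ is bijective on $V_0$. Then $\pi_i$ is bijective on
$V_i/V_{i-1}$ for every $i\ge0$, where $V_{-1}=0$. So an element of
$V_i$ that is not in $V_{i-1}$ is not in $\Omega_{i-1}$. As the $V_i$
exhaust the cotangent space, $V_i=\Omega_i$ for all $i\ge0$. Equality
in (\ref{eq:count}) gives $a+b=2k-n$.
\end{proof}

\begin{theorem}\label{th:bound}
The hierarchy has free unknowns of natural orders for $x=t_k$, on
some open set, if and only if $2k\ge3g-3$. In particular, with
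$x=t_1$, the $t_2$-flow can be written as a second order evolution
system in free unknowns if and only if $g=1$.
\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{th:etale}. Suppose that such unknowns
exist and that $2k<n$. The integers of Lemma \ref{lem:unique} then
satisfy $-1-a\ge b$. Hence $z^a\sigma_-$ and $z^{-1-a}\sigma_+$ both
lie in $\fp_{a,b}$, and their vector fields annihilate every $y_j$.
So does the vector field of the commutator
\[
[z^{-1-a}\sigma_+,\;z^a\sigma_-]=z^{-1}J .
\]
Thus $\rd_1f_+=0$ identically. But by (\ref{eq:nabla}), the
coefficient of $z^{-a-1}$ in $(d\rd_1f_+)^+$ is nonzero at a generic
point. This is a contradiction.
\end{proof}

We add two remarks.
\begin{enumerate}
\item Lemma \ref{lem:unique} is also a uniqueness statement. Free
unknowns of natural orders are always local coordinates on the space
of leaves of some $\fp_{a,b}$ with $a+b=2k-n$. The various choices of
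$(a,b)$ are related by the Schlesinger transformations
$W\to W\diag(z^s,1)$, which commute with the flows and change the
determinant.
\item For $k=1$ there is an obstruction that needs no assumption on
orders. If $\rd_1$ vanishes at a point of $\XX$, then
$\lambda J\in\fg_W$ for some $\lambda=z^{-1}+O(1)$, and therefore
$\lambda^2\in R$. When $g\ge2$, this forces $P_0$ to be a Weierstrass
point of a hyperelliptic curve. For all other pointed curves of genus
$g\ge2$, no differential substitution that solves the
$t_1$-constraints can be regular at constant functions.
\end{enumerate}

\section{Conclusion}

On any pointed curve of positive genus, the nonlinear Schr\"odinger
hierarchy with Tyurin parameters can be written as local evolution
equations in free unknowns. The genus affects the choice of the space
variable and the number of unknowns, while the Lax matrices remain of
size two. For $k\ge3g-3$, the exponential flows on a dense open set
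of dressed vacua, taken modulo diagonal matrices, are isomorphic to
polynomial flows on a jet space. In this respect the situation is the
same as for the classical soliton equations.

Several questions are not settled here. For $r\times r$ matrices, a
count of parameters suggests the bound $rk\ge(r+1)(g-1)$, but our
vanishing theorem is specific to rank two. In the range
$(3g-3)/2\le k<3g-3$ we have not computed the degree of $j_1$, so we
do not claim that the bound in Theorem \ref{th:iso} is optimal.
Theorem \ref{th:bound} does not exclude free unknowns in which the
flows have higher orders than the natural ones. Finally, we have
dealt only with the hierarchy with movable poles. The variant with
fixed poles, which is also considered in \cite{Ta}, would need a
separate treatment.

\end{document}
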